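\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{titlepage}
\begin{center}
\vspace{2cm}
{\Large \bf Low energy theorem and bounds for the $\pi\pi$ contribution
to the light tetraquark sum rules}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 1cm

\centerline{\bf Abstract}
We study the two pion term in the QCD sum rules for the $\sigma$ meson
without factorization and without a model for the vertex. For all ten
local scalar isoscalar four--quark currents of $u$ and $d$ quarks, the
coupling to soft pions and its leading chiral logarithm are expressed
through four matrix elements known from lattice QCD. In the chiral limit
this coupling vanishes for scalar and pseudoscalar diquarks of any
chirality. The constant coupling from which a 100~MeV shift of the
tetraquark mass was obtained is therefore absent. For an arbitrary current
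we derive the best lower bound on the two pion Borel integral that follows
from the soft pion coupling, analyticity and the continuum ansatz. It holds
to all orders in $\pi\pi$ rescattering. With the phase shift as an extra
input, the spectral density is bounded from both sides. For the vector and
axial diquark current which has been preferred for its convergent operator
expansion, the two pion term alone is more than twelve times the whole QCD
side of the sum rule, for thresholds up to 1.5~GeV$^2$ and Borel masses
from 0.5 to 1~GeV.

\vskip 0.3cm
\leftline{Pacs: 11.55.Hx, 11.30.Rd, 12.38.Lg, 14.40.-n}
\leftline{Keywords: QCD sum rule, tetraquark, soft pion theorem,
unitarity bound}
\end{titlepage}

\section{Introduction}

The QCD sum rule (SR) method has often been used to test whether the light
scalar mesons are four--quark states. Calculations with several
diquark--antidiquark currents give a mass below 1~GeV in the $\sigma$
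channel \cite{Brito,LK06,CHZ,KJ}. However, a four--quark current can
create two pions directly, and the meaning of such a mass depends on how
much of the SR is taken up by these pions. The role of two meson states in
multiquark SRs has been stressed on general grounds in ref.~\cite{LMS}.

Lee and Kochelev \cite{LK} estimated the two pion term for the currents
made of scalar and pseudoscalar diquarks. They factorized the current into
two pion fields, neglected the $\pi\pi$ interaction and used a monopole
form factor. They found a large constant coupling for the current of
maximum chirality, and a resulting increase of the mass by about 100~MeV.
Chen, Hosaka, Toki and Zhu \cite{CHTZ} later treated mixtures of five
currents. They did not calculate the coupling, but took it proportional to
the squared energy and adjusted its size to make the SR stable.

Here we fix the soft pion coupling of every such current by chiral
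symmetry and lattice data, and we replace the model form factor by
inequalities. The tools come from earlier work. The chiral multiplets of
tetraquark currents were studied in refs.~\cite{Giacosa,Chen}. Chiral
relations between different matrix elements of four--quark operators are
used in kaon physics and in double beta decay \cite{DG,CDGM,PR}. Bounds on
form factors from a correlator go back to ref.~\cite{Okubo}. They were
applied to quark bilinears in ref.~\cite{LRT} and combined with phase and
modulus information in ref.~\cite{Caprini}. What is new is the resulting
determination of the two pion term of the tetraquark SR and its
consequences.

In section 2 we obtain the low energy theorem for the general current. In
section 3 the bounds on the two pion contribution are derived. They are
compared with published SRs in section 4, and section 5 contains our
conclusions.

\section{Two pion coupling of the light tetraquark currents}

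For a scalar isoscalar current $J$ we define
\begin{equation}
\Pi(q^2)=i\int d^4x\,e^{iq\cdot x}\langle0|TJ^\dagger(x)J(0)|0\rangle,
\qquad \rho(s)=\frac1\pi\,{\rm Im}\,\Pi(s),
\end{equation}
and the form factor
\begin{equation}
\langle\pi^a(p_1)\pi^b(p_2)\ {\rm out}|J(0)|0\rangle
=\delta^{ab}\lambda(s),\qquad s=(p_1+p_2)^2 .
\end{equation}
Every intermediate state gives a positive contribution to $\rho$. Hence,
above $s_\pi=4m_\pi^2$,
\begin{equation}
\rho(s)\ge\rho_{2\pi}(s)=\kappa\,v(s)\,|\lambda(s)|^2,\qquad
\kappa=\frac{3}{32\pi^2},\qquad v(s)=\sqrt{1-\frac{s_\pi}{s}}\ .
\label{rho}
\end{equation}
By crossing, $\lambda(0)$ is the connected expectation value of $J$ in a
pion. We work in the isospin limit, in a mass independent renormalization
scheme which respects chiral symmetry.

Let us sort the colorless $0^{++}$ isoscalar currents without derivatives
into representations $(j_L,j_R)$ of $SU(2)_L\times SU(2)_R$. An isoscalar
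requires $j_L=j_R$. With $q=(u,d)$, Lorentz invariance allows three field
contents.
\begin{itemize}
\item $\bar q_L\bar q_Lq_Lq_L+(L\leftrightarrow R)$. Here one of $j_L$,
$j_R$ is zero, so the isoscalars are chiral singlets. There are two, with
color $\bar 3$ and color 6 diquarks.
\item $(\bar q_L\gamma^\mu q_L)(\bar q_R\gamma_\mu q_R)$. Each of the two
color contractions gives one isoscalar in $(0,0)$ and one in $(1,1)$.
\item $(\bar q_Rq_L)(\bar q_Rq_L)+(L\leftrightarrow R)$, where the tensor
structure is removed by a Fierz transformation. For each color contraction
this is the symmetric square of $(\frac12,\frac12)$, which is
$(0,0)\oplus(1,1)$.
\end{itemize}
Thus there are six singlets and four members of $(1,1)$ multiplets. To
write the latter we introduce
\begin{eqnarray}
O_1^{ab}&=&(\bar q_{Li}\tau^a\gamma^\mu q_{Li})
(\bar q_{Rj}\tau^b\gamma_\mu q_{Rj}),\nonumber\\
O_2^{ab}&=&(\bar q_{Ri}\tau^aq_{Li})(\bar q_{Rj}\tau^bq_{Lj})
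+(L\leftrightarrow R),
\end{eqnarray}
where $i,j$ are color indices. The operators $O_{1'}^{ab}$ and
$O_{2'}^{ab}$ are obtained by interchanging the color indices of the two
quark fields. With $\tau^0=1$ and a sum over $a=1,2,3$, the four
isoscalars are
\begin{equation}
K_k=O_k^{aa}\quad(k=1,1'),\qquad
K_k=-\tfrac12\left(3O_k^{00}+O_k^{aa}\right)\quad(k=2,2').
\end{equation}
Any current has the form
\begin{equation}
J=J_0+\sum_kx_kK_k ,\label{dec}
\end{equation}
with a chiral singlet $J_0$. The isospin two partners of the $K_k$ are the
operators $O_k^{++}$, where $\tau^+=(\tau^1+i\tau^2)/2$. These are
precisely the leading short distance operators of neutrinoless double beta
decay. Their matrix elements at zero momentum transfer,
\begin{equation}
W_k=\langle\pi^+|O_k^{++}|\pi^-\rangle ,
\end{equation}
have been calculated on the lattice \cite{CalLat,Detmold,Boyle}. We use
the phases $|\pi^\pm\rangle=(|\pi^1\rangle\pm i|\pi^2\rangle)/\sqrt2$.

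At low energy an operator is represented by the functions of the pion
field which transform as it does \cite{GL}. We take
$U=n^0+i\vec\tau\cdot\vec n$ with $\vec n=\vec\pi/f_\pi$ and
$n^0=\sqrt{1-\vec n^2}$. Without derivatives or quark masses there is one
such function for each multiplet, so one constant $g_k$ appears. For
$k=1,1'$ the operator $O_k^{ab}$ becomes
$\frac12g_k\,{\rm tr}(\tau^aU\tau^bU^\dagger)$, whose symmetric part is
$g_k[\delta^{ab}(1-2\vec n^2)+2n^an^b]$. For $k=2,2'$ we use that
$\Phi^A=\bar q_R(1,i\vec\tau)q_L$ is an $O(4)$ vector. The traceless part
of $\Phi^A\Phi^B+{\rm h.c.}$ then becomes
$-2g_k(n^An^B-\frac14\delta^{AB})$. In all four cases
\begin{equation}
K_k\to g_k(3-4\vec n^2),\qquad O_k^{++}\to\tfrac12g_k(n^1+in^2)^2 .
\label{eff}
\end{equation}
At tree level this gives $W_k=2g_k/f_\pi^2$, and the form factor of $K_k$
is $-8g_k/f_\pi^2=-4W_k$.

The one loop correction to this ratio is simple, because apart from a
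constant both operators in Eq.~(\ref{eff}) have exactly the form
$\frac12c_{ab}\pi^a\pi^b$. In our parametrization the four pion vertex is
$\delta^{ab}\delta^{cd}(s-m_\pi^2)/f_\pi^2$ plus the two crossed terms,
also off shell. At zero momentum transfer the rescattering diagram adds to
the tree value $c_{ab}$ the amount
\begin{equation}
\frac{1}{2if_\pi^2}\int\frac{d^dk}{(2\pi)^d}\,
\frac{2k^2c_{ab}-m_\pi^2\,\delta_{ab}\,{\rm tr}\,c}{(k^2-m_\pi^2)^2}\ .
\end{equation}
The first term and the wave function renormalization are common to the two
operators and cancel in the ratio.\footnote{With
$L=m_\pi^2\ln m_\pi^2/(4\pi f_\pi)^2$ they give $-2L$ and $-L$. Since
$f_\pi^4\propto1-4L$, we get $W_k\propto f_\pi^4(1+L)$, in agreement with
Eq.~(7) of ref.~\cite{CalLat}.} The second term is absent for $O_k^{++}$,
where ${\rm tr}\,c=0$. For $K_k$ we have
$\delta_{ab}\,{\rm tr}\,c=3c_{ab}$, and the integral of
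$(k^2-m_\pi^2)^{-2}$ contains $-i\ln m_\pi^2/(16\pi^2)$.

The only invariant function of $U$ is a constant. The singlet $J_0$
therefore couples to pions first through
${\rm tr}\,\partial_\mu U\partial^\mu U^\dagger$ and
$m_\pi^2\,{\rm tr}\,U$, so that
\begin{equation}
\lambda(s)=c\,s+d\,m_\pi^2+O(p^4\ln p^2)\qquad\mbox{for}\ J=J_0,
\label{adler}
\end{equation}
with constants $c$ and $d$. Collecting these results, we arrive at the low
energy theorem for the general current (\ref{dec}),
\begin{equation}
\lambda(0)=-4\sum_kx_kW_k\left[1-\frac{3m_\pi^2}{32\pi^2f_\pi^2}
\ln\frac{\Lambda^2}{m_\pi^2}\right]+O(m_\pi^2).
\label{LET}
\end{equation}
Here $\Lambda\sim1$~GeV, and the $O(m_\pi^2)$ term has no logarithm.

We now apply it to the five currents of refs.~\cite{CHZ,CHTZ}. Three of
them are built of scalar, pseudoscalar and tensor diquarks. Such a diquark
contains two quarks of the same chirality and has isospin zero. It is a
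combination of $\epsilon_{fg}q_{Lf}q_{Lg}$ and $\epsilon_{fg}q_{Rf}q_{Rg}$,
where $f,g$ are flavor indices, and both are invariant under
$SU(2)_L\times SU(2)_R$. For these currents all $x_k$ vanish. In
particular, the current $\alpha J_S+\beta J_{PS}$ of ref.~\cite{LK}, a
mixture of the scalar and pseudoscalar diquark currents, obeys
Eq.~(\ref{adler}) for all $\alpha$ and $\beta$. The chirality which
distinguishes $\alpha=\beta$ from $\alpha=-\beta$ is a $U(1)_A$ charge,
and a soft pion does not couple to it.

One can see where the constant of ref.~\cite{LK} cancels. The Fierz
decomposition in Eq.~(8) of that paper contains
$\frac1{16}(\alpha-\beta)[(\bar qq)^2+(\bar qi\gamma_5\vec\tau q)^2]$, and
only the second square was kept. With factorization, its two pion matrix
element is $8\langle\bar uu\rangle^2/f_\pi^2$. The first square also
contributes, since one factor can go into the vacuum while the other
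creates both pions. This gives
$2(2\langle\bar uu\rangle)(-2\langle\bar uu\rangle/f_\pi^2)F_S(s)$, where
$F_S$ is the pion scalar form factor with $F_S(0)=1$. In the chiral limit
the factorized coupling for $\alpha=-\beta$ is thus
\begin{equation}
\lambda(s)=(\alpha-\beta)\frac{\langle\bar uu\rangle^2}{2f_\pi^2}
\,[1-F_S(s)] .\label{fact}
\end{equation}
The first term alone, inserted in Eq.~(\ref{rho}), reproduces the spectral
density of ref.~\cite{LK}. The complete expression vanishes at $s=0$, as
Eq.~(\ref{adler}) demands.

The other two currents are
\begin{eqnarray}
A_6&=&(u_i^TC\gamma_\mu d_j)
(\bar u_i\gamma^\mu C\bar d_j^T+\bar u_j\gamma^\mu C\bar d_i^T),
\nonumber\\
V_3&=&(u_i^TC\gamma_\mu\gamma_5d_j)
(\bar u_i\gamma^\mu\gamma_5C\bar d_j^T
-\bar u_j\gamma^\mu\gamma_5C\bar d_i^T).
\end{eqnarray}
Put $D^\mu_{ij}=\epsilon_{fg}q^T_{Lfi}C\gamma^\mu q_{Rgj}$ and
$\bar D^\mu_{ij}=\epsilon_{fg}\bar q_{Lfi}\gamma^\mu C\bar q^T_{Rgj}$.
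Since the matrices $C\gamma^\mu$ and $\gamma^\mu C$ are symmetric, we have
$A_6=D_{ij}\cdot(\bar D_{ji}+\bar D_{ij})$ and
$V_3=D_{ij}\cdot(\bar D_{ji}-\bar D_{ij})$. The identities
\begin{eqnarray}
(q_{1L}^TC\gamma_\mu q_{2R})(\bar q_{3L}\gamma^\mu C\bar q_{4R}^T)
&=&(\bar q_{3L}\gamma_\mu q_{1L})(\bar q_{4R}\gamma^\mu q_{2R}),
\nonumber\\
\epsilon_{fg}\epsilon_{f'g'}&=&
\tfrac12(\delta_{f'f}\delta_{g'g}-\tau^a_{f'f}\tau^a_{g'g})
\end{eqnarray}
show that, up to singlets, $D_{ij}\cdot\bar D_{ij}=-\frac12K_1$ and
$D_{ij}\cdot\bar D_{ji}=-\frac12K_{1'}$. At leading order we obtain
\begin{equation}
\lambda_{A_6}(0)=2(W_{1'}+W_1),\qquad
\lambda_{V_3}(0)=2(W_{1'}-W_1).\label{AV}
\end{equation}

\section{Bounds on the two pion contribution to the sum rule}

The quantity which enters the SR with Borel mass $M$ and continuum
threshold $s_0$ (a squared energy) is
\begin{equation}
I_{2\pi}=\int_{s_\pi}^{s_0}ds\,e^{-s/M^2}\rho_{2\pi}(s).
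\end{equation}
The chiral expansion does not cover the whole range of this integral.
Instead of a model for $\lambda(s)$ we use two assumptions. The first is
the standard one that $\lambda(s)$ is analytic and polynomially bounded in
the plane cut along $s\ge s_\pi$. The second is
\begin{equation}
\rho(s)\le\rho_c(s)\qquad\mbox{for}\ s>s_0,\label{cont}
\end{equation}
where $\rho_c$ is a given smooth positive function with power behavior at
infinity. The usual continuum ansatz is Eq.~(\ref{cont}) with the equality
sign and with $\rho_c$ taken from the operator product expansion (OPE).

The substitution $s=4s_\pi\zeta/(1+\zeta)^2$ maps the unit disk onto the
cut plane. On the boundary $\zeta=e^{2i\varphi}$ we have
$s=s_\pi/\cos^2\varphi$ and $v=\sin\varphi$. We denote
\begin{equation}
\varphi_0=\arccos\sqrt{\frac{s_\pi}{s_0}},\qquad
\epsilon=\frac\pi2-\varphi_0,\qquad \nu=\frac{\epsilon}{\varphi_0},\qquad
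\rho_0=\kappa|\lambda(0)|^2 .
\end{equation}
For large enough $N$ the function $(1+\zeta)^N\lambda$ is bounded in the
disk, and $\ln|1+\zeta|$ has zero mean on the circle. Jensen's inequality
for this function, together with Eqs.~(\ref{rho}) and (\ref{cont}),
gives\footnote{We take real mixing coefficients, so that $|\lambda|$ is the
same on the two sides of the cut.}
\begin{equation}
\frac\pi2\ln\rho_0\le\int_0^{\varphi_0}d\varphi\,\ln(\kappa|\lambda|^2)
+\int_{\varphi_0}^{\pi/2}d\varphi\,\ln\frac{\rho_c}{\sin\varphi}\ .
\label{J1}
\end{equation}
In the new variable
\begin{equation}
I_{2\pi}=\int_0^{\varphi_0}d\varphi\,P\,\kappa|\lambda|^2,\qquad
P=2s_\pi\frac{\sin^2\varphi}{\cos^3\varphi}\,e^{-s/M^2},
\end{equation}
and concavity of the logarithm implies
\begin{equation}
\varphi_0\ln\frac{I_{2\pi}}{\varphi_0}\ge
\int_0^{\varphi_0}d\varphi\,\ln(P\kappa|\lambda|^2).\label{J2}
\end{equation}
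The unknown form factor drops out between Eqs.~(\ref{J1}) and (\ref{J2}),
and we find
\begin{equation}
I_{2\pi}\ge\varphi_0\,\rho_0^{1+\nu}\exp\left\{\frac1{\varphi_0}
\left[\int_0^{\varphi_0}d\varphi\,\ln P
-\int_{\varphi_0}^{\pi/2}d\varphi\,\ln\frac{\rho_c}{\sin\varphi}\right]
\right\}.\label{sharp}
\end{equation}
Nothing has been assumed about the $\pi\pi$ interaction, inelastic channels
or zeros of $\lambda$. The bound cannot be improved with the same inputs.
Indeed, prescribe the boundary modulus by $\rho_{2\pi}=\rho_c$ above $s_0$
and $P|\lambda|^2={\rm const}$ below, and define $\ln|\lambda|$ in the disk
by the Poisson integral. The constant is fixed by $|\lambda(0)|$. Both
Eq.~(\ref{J1}) and Eq.~(\ref{J2}) then become equalities. The singularity
of this function at threshold can be cut off with an arbitrarily small
change of the integrals.

For a four--quark current we may take $\rho_c\le r_0(s/s_0)^4$. If $\rho_c$
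is a quartic polynomial with nonnegative coefficients, $r_0=\rho_c(s_0)$
will do. Put $y=\pi/2-\varphi$, so that $s/s_0=\sin^2\epsilon/\sin^2y$.
The integrals of $\ln\sin\varphi$ and $\ln\cos\varphi$ over $(0,\pi/2)$
both equal $-\frac\pi2\ln2$. The square bracket in Eq.~(\ref{sharp}) is
therefore at least
\begin{eqnarray}
&&\varphi_0\ln(2s_\pi)+\frac\pi2\ln2-\frac{s_\pi\tan\varphi_0}{M^2}
+\epsilon\ln\frac{\sin^3\epsilon}{r_0}\nonumber\\
&&+\,11\int_0^\epsilon dy\,\ln\frac{\sin y}{\sin\epsilon}
-\int_0^\epsilon dy\,\ln\cos y\ .
\end{eqnarray}
The last term is positive. The other integral is not less than
$-\epsilon$, because $\sin y/\sin\epsilon\ge y/\epsilon$. This leads to the
closed form
\begin{equation}
I_{2\pi}\ge A\,e^{-\bar s/M^2},\quad
A=4s_\pi\varphi_0\rho_0\left[\frac{2\rho_0}{e^{11}r_0}
\Big(\frac{s_\pi}{s_0}\Big)^{3/2}\right]^\nu,\quad
\bar s=s_\pi\frac{\tan\varphi_0}{\varphi_0}\ .
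\label{bound}
\end{equation}
Local duality is not essential here. Suppose only that the average of
$\rho/\rho_c$ over $\varphi_0<\varphi<\pi/2$ is at most $\xi$. By concavity
the right hand side of Eq.~(\ref{J1}) grows by at most $\epsilon\ln\xi$,
and $A$ is multiplied by $\xi^{-\nu}$.

More can be said if the scattering is elastic up to $s_0$. This is a good
approximation for $s_0<4m_K^2$, where only the small contribution of four
or more pions is neglected. Watson's theorem then reads
$\lambda(s+i0)=e^{2i\delta(s)}\lambda(s-i0)$ for $s_\pi<s<s_0$, with the
isoscalar $S$--wave phase shift $\delta$, which we take H\"older continuous
and zero at threshold. Following the standard treatment of the mixed phase
and modulus problem \cite{Caprini}, we define
\begin{equation}
\ln G(s)=\frac{\sqrt{s_0-s}}{\pi}\left[
\int_{s_\pi}^{s_0}\frac{dt\;\delta(t)}{\sqrt{s_0-t}\,(t-s)}
+\int_{s_0}^\infty\frac{dt\;\ln[\rho_c(t)/\kappa v(t)]}
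{2\sqrt{t-s_0}\,(t-s)}\right].\label{G}
\end{equation}
The function $G$ has no zeros. Its phase is $\delta$ below $s_0$, and
$\kappa v|G|^2=\rho_c$ above $s_0$. Hence $b=\lambda/G$ has no cut below
$s_0$, is polynomially bounded, and satisfies $|b|\le1$ on the remaining
cut. By the Phragm\'en--Lindel\"of theorem $|b|\le1$ everywhere. In
particular,
\begin{equation}
b_0\equiv|\lambda(0)|/G(0)\le1 .\label{exist}
\end{equation}
The variable $z=(\sqrt{s_0}-\sqrt{s_0-s})/(\sqrt{s_0}+\sqrt{s_0-s})$ maps
the domain of $b$ onto the unit disk, and the Schwarz--Pick lemma gives
$|b-b(0)|\le|z|\,|1-b(0)b|$. In the elastic region, where
$\rho=\rho_{2\pi}$ and $0<z<1$, it follows that
\begin{equation}
\left[\frac{\max(b_0-z,0)}{1-b_0z}\right]^2\le
\frac{\rho(s)}{\kappa v(s)|G(s)|^2}\le
\left[\frac{b_0+z}{1+b_0z}\right]^2 .\label{two}
\end{equation}
The nonzero limits are reached for $b=(b_0\mp z)/(1\mp b_0z)$. For a
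singlet current $b_0=O(m_\pi^2)$, and the upper limit carries the
suppression of Eq.~(\ref{adler}) to finite energy through the factor
$z^2$.

Note that Eq.~(\ref{two}) refers to the whole spectral density. The
continuation of $\lambda$ to the second sheet is $\lambda/S$, where
$S=e^{2i\delta}$. It has the $\sigma$ pole of the scattering amplitude
\cite{CCL,Moussallam}. The resonance is thus contained in $\rho_{2\pi}$,
and no separate pole term should be added to it.

\section{Numerical analysis of the sum rules with the two pion bounds}

All numbers in this section are evaluations of the closed formulas above.
We use $m_\pi=139.6$~MeV and $f_\pi=92.2$~MeV. The lattice calculation at
the physical pion mass \cite{Boyle} gives, in the $\overline{\rm MS}$
scheme at $\mu=3$~GeV,
\begin{equation}
(W_1,W_{1'},W_2,W_{2'})=(-2.68,\,-10.96,\,-5.14,\,1.60)
\times10^{-2}\ {\rm GeV}^4 .
\end{equation}
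The statistical errors are 1--2\%, and the two intermediate schemes used
there differ by up to 7\%. The leading term of Eq.~(\ref{LET}) is then
known for all ten currents,
\begin{equation}
\lambda(0)=(0.107\,x_1+0.438\,x_{1'}+0.206\,x_2-0.064\,x_{2'})\
{\rm GeV}^4\qquad(\mu=3\ {\rm GeV}).
\end{equation}
For $\Lambda=1$~GeV the chiral logarithm multiplies it by 0.91.

The inputs of the SRs refer to $\mu\approx1$~GeV. At one loop with three
flavors, $W_{1'}\propto\alpha_s^{-8/9}$ and
$W_1-W_{1'}/3\propto\alpha_s^{1/9}$ \cite{BMU}. With
$\alpha_s(1\,{\rm GeV})/\alpha_s(3\,{\rm GeV})=2$ we get
$W_{1'}=-0.0592$~GeV$^4$ and $W_1=-0.0092$~GeV$^4$. Eq.~(\ref{AV}) gives
$\lambda_{A_6}(0)=-0.137$~GeV$^4$ and $\lambda_{V_3}(0)=-0.100$~GeV$^4$ at
this scale.

Chen, Hosaka and Zhu \cite{CHZ} selected the current
\begin{equation}
\eta=(A_6+\sqrt2\,V_3)/\sqrt3
\end{equation}
because its OPE converges rapidly and its spectral density is positive
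almost everywhere. For it we obtain $|\lambda(0)|=0.161$~GeV$^4$, or
$0.147$~GeV$^4$ with the chiral logarithm. The lattice data of
ref.~\cite{CalLat} would change the last number to $0.105$~GeV$^4$. Those
of ref.~\cite{Detmold} would give $0.072$~GeV$^4$, but they appear to be
normalized too low by a factor of two \cite{Boyle}. As a check,
factorization gives $W_{1'}=3W_1=-2\langle\bar uu\rangle^2/f_\pi^2$, and
the value $\langle\bar uu\rangle=-(0.24\ {\rm GeV})^3$ of ref.~\cite{CHZ}
leads to $0.118$~GeV$^4$. To leave room for the error of the evolution and
for the $O(m_\pi^2)$ term, we adopt the low value
\begin{equation}
|\lambda(0)|=0.10\ {\rm GeV}^4,\qquad
\rho_0=9.5\times10^{-5}\ {\rm GeV}^8 .\label{ref}
\end{equation}

The OPE density of $\eta$ through dimension eight is \cite{CHZ}
\begin{equation}
\rho^{OPE}(s)=c_4s^4+c_2s^2,\qquad c_4=\frac1{11520\pi^6},\qquad
c_2=\frac{7+6\sqrt2}{9216\pi^6}\langle g^2G^2\rangle .
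\end{equation}
With $\langle g^2G^2\rangle=0.48$~GeV$^4$ we have $c_4=9.03\times10^{-8}$
and $c_2=8.39\times10^{-7}$~GeV$^4$. We omit the quark mass terms, which
are small and negative and would only strengthen the conclusion. The SR
states that $\rho=\rho^{OPE}$ above $s_0$ and that the Borel integral of
$\rho$ below $s_0$ equals
\begin{equation}
I^{OPE}=c_4M^{10}\gamma(5,s_0/M^2)+c_2M^6\gamma(3,s_0/M^2),
\end{equation}
where $\gamma$ is the incomplete gamma function. It therefore requires
\begin{equation}
R\equiv Ae^{-\bar s/M^2}/I^{OPE}\le1 .
\end{equation}
The thresholds used in ref.~\cite{CHZ} lie between about 0.5 and
1.5~GeV$^2$, and the Borel mass starts at 0.5~GeV. Table~1 shows that the
requirement is strongly violated.

\begin{table}[h]
\begin{center}
\begin{tabular}{c|cccc|cc|cc}
\hline
&&&&&\multicolumn{2}{c|}{$M=0.5$}&\multicolumn{2}{c}{$M=1$}\\
$s_0$&$\varphi_0$&$\nu$&$\bar s$&$10^6A$&$10^8I^{OPE}$&$R$&
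$10^8I^{OPE}$&$R$\\
\hline
0.5&1.165&0.348&0.156&3.00&0.859&188&2.45&105\\
1.0&1.288&0.220&0.208&4.72&2.08&99&14.3&27\\
1.5&1.341&0.172&0.248&5.98&2.61&85&36.1&12.9\\
9.0&1.478&0.063&0.564&12.9&2.83&48&372&1.97\\
\hline
\end{tabular}
\end{center}
\caption{The lower bound (\ref{bound}) for the current $\eta$ with the
input (\ref{ref}), and its ratio $R$ to the OPE side. Dimensional
quantities are in powers of GeV.}
\end{table}

The table also covers the intermediate values of the parameters. The
function $\ln I^{OPE}$ is convex in $1/M^2$, so $\ln R$ is concave and
takes its minimum at an end of any interval of $M$. Next, let the SR have a
threshold $s_0$ below a tabulated value $s_0'$. Eq.~(\ref{cont}) holds
above $s_0'$, so $I_{2\pi}(s_0')\ge R\,I^{OPE}(s_0')$. Between the two
thresholds $\rho_{2\pi}\le\rho^{OPE}\le R\,\rho^{OPE}$, and subtraction
gives $I_{2\pi}(s_0)\ge R\,I^{OPE}(s_0)$ with the same $R$. We conclude that
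\begin{equation}
I_{2\pi}>12\,I^{OPE}\qquad\mbox{for}\quad s_0\le1.5\ {\rm GeV}^2,\quad
0.5\ {\rm GeV}\le M\le1\ {\rm GeV}.\label{main}
\end{equation}
For the input (\ref{ref}), no threshold up to 9~GeV$^2$ restores $R\le1$
in this range of $M$.

The violation in the region (\ref{main}) is insensitive to the inputs.
Since $R\propto|\lambda(0)|^{2+2\nu}$, consistency would need
$|\lambda(0)|<0.034$~GeV$^4$, which is less than half of the smallest
estimate above. At $s_0=1.5$~GeV$^2$ a continuum one hundred times larger
than the OPE reduces the bound only by the factor $100^{-0.172}=0.45$. The
terms omitted from the QCD side must thus be an order of magnitude larger
than those which were kept. This resembles the failure of the OPE in the
pion channel \cite{NSVZ}. Direct instantons, whose importance was argued in
refs.~\cite{LK06,LK}, are a natural candidate for the missing part.

The phase shift gives a further test at the lowest threshold. At $s=0$ the
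second integral in Eq.~(\ref{G}) is found from
\[
\frac{\sqrt{s_0}}\pi\int_{s_0}^\infty\frac{dt\,\ln(t-a)}{t\sqrt{t-s_0}}
=2\ln(\sqrt{s_0}+\sqrt{s_0-a}).
\]
Below $0.5$~GeV$^2$ the known phase shift \cite{CGL} satisfies
$\delta(t)\le ht$ with $h=3.3$~GeV$^{-2}$. Hence
\begin{equation}
\kappa G(0)^2\le\frac{32c_4s_0^2}{1+v(s_0)}
\left|\sqrt{s_0}+\sqrt{s_0+i\sqrt{c_2/c_4}}\,\right|^4
e^{4hs_0v(s_0)/\pi}.
\end{equation}
For $s_0=0.5$~GeV$^2$ the right hand side is $7.8\times10^{-5}$~GeV$^8$,
which is below $\rho_0$. By Eq.~(\ref{exist}), the continuum ansatz with
this threshold is excluded by itself, for any Borel mass.

For the general mixtures of ref.~\cite{CHTZ} the two pion term was taken
as $\rho_{2\pi}=as^2v(s)$. Eq.~(\ref{adler}) explains this form for the
singlet part of a current, but it misses the constant (\ref{AV}). Their
main example, set (02), contains $0.92e^{0.8i}V_3+0.70e^{2.9i}A_6$.
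Eq.~(\ref{LET}) gives $\rho_0\approx7\times10^{-5}$~GeV$^8$ for it, whereas
their $as^2$ stays below $6\times10^{-7}$~GeV$^8$ up to $s=1$~GeV$^2$.

Finally we return to the mass shift of ref.~\cite{LK}. Let $m_0^2$ be the
mean of $s$ in the Borel integral before the two pion term is subtracted.
Let $m_{2\pi}^2$ be the mean for that term, and $r<1$ its share of the
integral. The mass after the subtraction satisfies
\begin{equation}
m^2-m_0^2=\frac{r}{1-r}\,(m_0^2-m_{2\pi}^2).
\end{equation}
The increase from about 0.7 to 0.8~GeV arose because the constant coupling,
damped by the monopole, put the two pion strength at low $s$. The leading
term allowed by Eq.~(\ref{adler}) in the chiral limit is
$\rho_{2\pi}=\kappa c^2s^2$, for which
$m_{2\pi}^2=M^2\gamma(4,s_0/M^2)/\gamma(3,s_0/M^2)$. With $s_0=1$~GeV$^2$
and the window $0.5\le M\le0.85$~GeV of ref.~\cite{LK}, $m_{2\pi}$ runs
from 0.75 to 0.83~GeV. Subtracting this term would lower the mass. On its
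own it would imitate a resonance near 0.8~GeV, an example of the pseudo
peak discussed in ref.~\cite{KJ}. The leading order is not reliable up to
1~GeV and the slope $c$ is not fixed by symmetry, so we do not propose a
new value of the shift. Nor need the two pion term of a singlet current be
small in the resonance region, as Eq.~(\ref{fact}) shows.

\section{Conclusion}

We have expressed the soft two pion coupling of all ten scalar isoscalar
currents of $u$ and $d$ quarks through four lattice matrix elements,
Eq.~(\ref{LET}). The coupling is governed by the $SU(2)_L\times SU(2)_R$
representation of the current and not by its $U(1)_A$ chirality. It
vanishes in the chiral limit for scalar and pseudoscalar diquarks, which
removes the term responsible for the reported 100~MeV increase of the mass.
The inequalities (\ref{sharp}) and (\ref{two}) take the place of a model
form factor and include $\pi\pi$ rescattering to all orders. For the vector
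and axial diquark current they show that two pions contribute more than
twelve times the published OPE in the usual range of parameters, so that
this SR cannot determine the $\sigma$ mass. Eq.~(\ref{bound}) provides a
simple test which any other choice of current has to pass.

\end{document}
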